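\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Hausdorff-Young type theorems for the Laplace transform
with an arbitrary measure in the half-plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\centerline{\bf Abstract}

\noindent
Let $\mu$ be a measure in the half-plane $\Re z>0$. For all $2\le p\le\infty$ and $0<q<\infty$ we express the norm of the Laplace transform $\Lt: L^p(0,\infty)\to L^q(d\mu)$ through the masses of Carleson squares, up to a factor that is absolute when $q\ge1$. In particular, we find all measures and all connected curves that have the Hausdorff-Young property ($q=p'$) with $p>2$. Together with known results, this covers all exponents except $1<p<2$, $q<p'$. For those we prove that no criterion of this kind exists: a bi-Lipschitz map of arbitrarily small distortion can destroy boundedness. For $p<q<p'$ we show instead that boundedness is equivalent to a weighted Fourier inequality on the line, the weight being the balayage of $\mu$.

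\bigskip\noindent
{\bf Keywords}: Laplace transform, Hausdorff-Young inequality, Carleson measure, Laplace-Carleson embedding, balayage, Lorentz spaces.
\end{quote}

\tableofcontents

\section{Introduction}

If $f\in L^p(\RR_+)$, $1\le p\le\infty$, then the integral
$$
 \Lt f(z)=\int_0^\infty f(t)e^{-zt}\,dt
$$
converges absolutely at every point of $\Cp=\{z=x+iy\mid x>0\}$. Given a measure $\mu$ on $\Cp$ and an exponent $q>0$, put
$$
 K(\mu;p,q)=\|\Lt\|_{L^p(\RR_+)\to L^q(d\mu)}\in[0,\infty].
$$
This paper is about determining $K(\mu;p,q)$ from the geometry of $\mu$. When $K(\mu;p,p')$ is finite, where $1/p+1/p'=1$, one says that $\mu$ has the {\em Hausdorff-Young property} of order $p$.

The Master Theorem of Merzon and Sadov \cite[Th.~6]{MS} establishes this property for $1\le p\le2$ and for {\em well-projected} measures. These are the measures for which $\mu(A)$ is bounded by a linear combination of the lengths of two orthogonal projections of $A$. The same paper shows that for $p>2$ the property fails even for arclength on a ray. Soon afterwards Sadov \cite{S} proved that for $1<p\le2$ the Hausdorff-Young property characterizes Carleson measures.

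General pairs $(p,q)$ have since been studied under the name of Laplace-Carleson embeddings, with motivation from control theory. Let $Q_I$ be the Carleson square over an interval $I$. The condition
\begin{equation}\label{box}
 \mu(Q_I)\le C|I|^{q/p'}\qquad\mbox{for all intervals }I
\end{equation}
is always necessary for $K(\mu;p,q)<\infty$; to see this, test on $e^{iyt}\chi_{(0,1/|I|)}(t)$ with $y\in I$. Jacob, Partington and Pott \cite[Th.~3.2]{JPP} showed that it is sufficient if $p\le2$ and $q\ge p'$. Rydhe \cite[Th.~1.1]{R} did the same for $2<p\le q$. The case $p=2$, $q<2$ is an embedding problem for $H^2$, solved by Videnskii \cite{V} and Luecking \cite{L91}. The case $p=\infty$, $q\ge2$ was solved by Jacob, Partington, Pott, Rydhe and Schwenninger \cite{JPPRS}. For the other pairs with $p>1$, the criteria known to us require $\mu$ to be supported in a sector or in a vertical strip \cite{JPP}. Those pairs include the whole Hausdorff-Young line $q=p'$, $p>2$.

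\smallskip
Our results are arranged as follows.

In Sect.~\ref{sec:large} the problem is solved for all $p\ge2$, all $q$ and all $\mu$. The main result, Theorem~\ref{main}, is a two-sided estimate of $K(\mu;p,q)$ whose constants are independent of $p$, and also of $q$ if $q\ge1$. As a boundedness criterion it is new for $2<p<\infty$, $q<p$ and for $p=\infty$, $q<2$. At $p=q=2$ it is Carleson's theorem, from which the Master Theorem follows up to the value of its numerical constant. For a fixed $p>2$, Theorem~\ref{boxes} puts the criterion in a simpler form and extends it to Lorentz spaces.

Section~\ref{sec:small} treats the remaining exponents $1<p<2$, $q<p'$. By Theorem~\ref{dich}, they are {\em exactly} the exponents for which finiteness of $K(\mu;p,q)$ is not a bi-Lipschitz invariant. Thus Theorem~\ref{main} completes the list of cases in which a criterion of Carleson type is possible. A by-product is a negative answer to the question, left open in \cite{R}, whether (\ref{box}) is sufficient for $1<p\le q<p'$. A criterion of another kind is given in Theorem~\ref{bal}: for $p<q<p'$ the problem is equivalent to a weighted inequality for the Fourier transform on the boundary line. We have not been able to decide whether this equivalence persists for $q\le p$.

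In Sect.~\ref{sec:app} we return to the setting of \cite{MS}, that is, to $q=p'$ and to arclength measures.

\smallskip
Several of the tools are borrowed. The treatment of a single strip (Lemmas~\ref{strip} and~\ref{tent}) is a dyadic version of the arguments behind the $H^2$ embedding theorems of Carleson, Duren and Luecking \cite{G,D,L91}. The use of random signs to obtain mixed-norm conditions goes back to Luecking \cite{L93}. Our test functions are essentially those of \cite{JPPRS}, where one function is taken at each scale. The Grothendieck-Krivine inequality allows us to take all of them at once, even in $L^\infty$. Section~\ref{sec:small} relies on Rudin's $\Lambda(p)$ sets \cite{Rudin} and on the decomposition of Christ and Kiselev \cite{CK}.

\subsection*{Notation and conventions}

\noindent{\em Constants}\\
The letters $C$ and $c_0$ stand for positive constants that may change from line to line, and $A\asymp B$ means $C^{-1}A\le B\le CA$. In Sections \ref{sec:def}--\ref{sec:lower} the constants depend only on $\min(q,1)$. Elsewhere they may depend on all the exponents. We write $t_+=\max(t,0)$.

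\medskip\noindent{\em Measures, squares and boxes}\\
Measures are positive Borel measures on the open half-plane, finite on compact sets. For a bounded interval $I\subset\RR$ of length $|I|>0$, its {\em square} and its {\em box} are
$$
 Q_I=\{x+iy\mid 0<x\le|I|,\ y\in I\},\qquad
 T_I=\{x+iy\in Q_I\mid x>|I|/2\}.
$$
The dyadic intervals $[k2^n,(k+1)2^n)$, $k\in\ZZ$, form the {\em generation} $\DD_n$, and $\DD=\bigcup_{n\in\ZZ}\DD_n$. The boxes $T_I$, $I\in\DD$, partition $\Cp$.

\medskip\noindent{\em Norms}\\
Quasinorms are also called norms. The Fourier transform is $\hat f(v)=\int_\RR f(t)e^{-ivt}\,dt$. H\"older's inequality for sequences and its converse are used in the form
\begin{equation}\label{holder}
 \sup_{\|\beta\|_{\ell^u}\le1}\|(\beta_jx_j)\|_{\ell^q}=\|x\|_{\ell^v},
 \qquad \frac1v=\Bigl(\frac1q-\frac1u\Bigr)_+,
\end{equation}
where it is enough to take finitely supported $\beta\ge0$.

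\section{The norm of the Laplace transform from $L^p$ to $L^q(d\mu)$, $2\le p\le\infty$}
\label{sec:large}

\subsection{The characteristic of a measure and the main theorem}
\label{sec:def}

In this section $2\le p\le\infty$, $0<q<\infty$, and
$$
 \delta=\frac12-\frac1p,\qquad
 \frac1r=\Bigl(\frac1q-\frac1p\Bigr)_+,\qquad
 \frac1s=\Bigl(\frac1q-\frac12\Bigr)_+ .
$$
We also put $\kappa=\max(1,q/2)$ and $\sigma=s/q$. Thus $\kappa=1$, $\sigma=2/(2-q)$ if $q<2$, while $\kappa=q/2$, $\sigma=\infty$ if $q\ge2$.

\begin{defn}
For $0<h\le\infty$ let
\begin{equation}\label{Phi}
 M_h\mu(y)=\sup_{I\ni y,\ |I|\le h}\frac{\mu(Q_I)}{|I|^\kappa},
 \qquad
 \Phi_\mu(h)=\|M_h\mu\|_{L^\sigma(\RR)}^{1/q}.
\end{equation}
The {\em $(p,q)$-characteristic} of $\mu$ is $[\mu]_{2,q}=\Phi_\mu(\infty)$ if $p=2$. If $p>2$, it is
$$
 [\mu]_{p,q}=
 \begin{cases}
 \displaystyle\Bigl(\delta\int_0^\infty\bigl(h^{-\delta}\Phi_\mu(h)\bigr)^r\,\frac{dh}{h}\Bigr)^{1/r}, & q<p,\\[2ex]
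 \displaystyle\sup_{h>0}\,h^{-\delta}\Phi_\mu(h), & q\ge p.
 \end{cases}
$$
\end{defn}

\begin{thm}\label{main}
For every measure $\mu$ on $\Cp$, every $p\in[2,\infty]$ and every $q\in(0,\infty)$,
\begin{equation}\label{mainineq}
 C^{-1}[\mu]_{p,q}\le K(\mu;p,q)\le C\,[\mu]_{p,q}.
\end{equation}
The constant $C$ is absolute for $q\ge1$ and depends only on $q$ for $q<1$.
\end{thm}

\noindent{\bf Remark}. Suppose $\mu$ is well-projected with constants $k,k'$ in some rectangular coordinate system. Any projection of $Q_I$ has length at most $\sqrt2\,|I|$, so $[\mu]_{2,2}^2\le\sqrt2\,(k+k')$. Interpolation with the bound $|\Lt f|\le\|f\|_1$ gives $K(\mu;p,p')\le(C(k+k'))^{1/p'}$ for $1\le p\le2$. This is the estimate of \cite[Th.~6]{MS} for measures in $\Cp$, with an unspecified absolute constant.

\medskip
The proof of Theorem~\ref{main} occupies the next two subsections. We denote by $M^d_h\mu$ and $\Phi^d_\mu(h)$ the quantities (\ref{Phi}) formed with dyadic intervals only.

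For $p>2$ we cut the half-plane into vertical strips across which $x^\delta$ changes by a bounded factor. The number of generations in a strip grows as $p\to2$, and this keeps the constants uniform. Put
$$
 m=\lceil1/\delta\rceil,\qquad h_j=2^{mj},\qquad a=2^{m\delta}.
$$
Then $2\le a<3$ and $h_j^\delta=a^j$. Let $\mu_j$ be the restriction of $\mu$ to the strip $h_{j-1}<x\le h_j$, $j\in\ZZ$. The function $\Phi_\mu$ is nondecreasing, and each interval $[h_{j-1},h_j]$ has mass $\log a$ with respect to $\delta\,dh/h$. Since $r\ge q$, it follows that
\begin{equation}\label{discr}
 [\mu]_{p,q}\asymp\bigl\|\bigl(a^{-j}\Phi_\mu(h_j)\bigr)_j\bigr\|_{\ell^r}.
\end{equation}

\subsection{Proof of Theorem \ref{main}: the upper estimate}

Lemma~\ref{strip} deals with one strip, and Lemma~\ref{hardy} serves to add the strips up.

\begin{lem}\label{strip}
Let $h'<h$, where each of $h',h$ is $0$, $\infty$ or an integer power of $2$. Suppose $\nu$ is carried by the strip $h'<x\le h$ and $e^{-h't/2}f\in L^2(\RR_+)$. Then
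$$
 \|\Lt f\|_{L^q(d\nu)}\le C\,\Phi^d_\nu(h)\,\|e^{-h't/2}f\|_2 .
$$
\end{lem}

\pf The strip is the union of the boxes $T_I$ with $I\in\DD$, $h'<|I|\le h$. Only these intervals are considered in this proof. Put $F=\Lt f$ and
$$
 F_I=\sup_{T_I}|F|,\qquad N(y)=\sup_{I\ni y}F_I .
$$
If $y\in I$ and $x+iv\in T_I$, then $|v-y|<2x<4(x-h'/2)$. Hence $N$ is dominated by the nontangential maximal function, of aperture 4, of $F(\cdot+h'/2)\in H^2(\Cp)$. The maximal theorem \cite[Th.~II.3.1]{G} and Plancherel's identity give
$$
 \|N\|_2\le C\|e^{-h't/2}f\|_2 .
$$

Fix $\lam>0$. The intervals with $F_I>\lam$ have bounded lengths, because $N\in L^2$. The maximal ones among them, $I_1,I_2,\dots$, are disjoint, their union is $\{N>\lam\}$, and
\begin{equation}\label{level}
 \nu\{|F|>\lam\}\le\sum_k\nu(Q_{I_k}).
\end{equation}

If $q<2$, this sum is at most $\int_{\{N>\lam\}}M^d_h\nu\,dy$. Integrating against $q\lam^{q-1}d\lam$ and using H\"older's inequality, we get
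$$
 \int|F|^q\,d\nu\le\int N^q\,M^d_h\nu\,dy\le\|N\|_2^q\,\Phi^d_\nu(h)^q .
$$

If $q\ge2$, the sum in (\ref{level}) is at most $\Phi^d_\nu(h)^q\,|\{N>\lam\}|^{q/2}$. Since $\lam^2|\{N>\lam\}|\le\|N\|_2^2$, we have
$$
 \int|F|^q\,d\nu\le\Phi^d_\nu(h)^q\,\|N\|_2^{q-2}\int_0^\infty q\lam\,|\{N>\lam\}|\,d\lam
 =\frac q2\,\Phi^d_\nu(h)^q\,\|N\|_2^q .
$$
It remains to note that $(q/2)^{1/q}\le2$. \eop

\begin{lem}\label{hardy}
If $2<p\le\infty$, then
$\bigl\|\bigl(a^j\|e^{-h_jt/2}f\|_2\bigr)_j\bigr\|_{\ell^p}\le C\|f\|_p$.
\end{lem}

\pf Let $J_k=(1/h_{k+1},1/h_k]$ and $\alpha_k=\|f\chi_{J_k}\|_p$, so that $\|\alpha\|_{\ell^p}=\|f\|_p$. By H\"older's inequality $\|f\chi_{J_k}\|_2\le a^{-k}\alpha_k$. Therefore
$$
 a^j\|e^{-h_jt/2}f\|_2\le\sum_k\omega_{j-k}\,\alpha_k,
 \qquad \omega_l=a^l\exp\bigl(-2^{m(l-1)-1}\bigr).
$$
We have $\omega_l\le2^l$ for $l\le0$ and $\omega_l\le3^l\exp(-2^{l-2})$ for $l\ge1$. Thus $\sum\omega_l$ is bounded by an absolute constant, and Young's inequality applies. \eop

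For $p=2$ the right inequality in (\ref{mainineq}) follows from Lemma~\ref{strip} with $h'=0$, $h=\infty$. For $p>2$ we apply that lemma to each $\mu_j$ and obtain
$$
 \|\Lt f\|_{L^q(d\mu)}\le C\,\Bigl\|\Bigl(a^{-j}\Phi_\mu(h_j)\cdot a^{j-1}\|e^{-h_{j-1}t/2}f\|_2\Bigr)_j\Bigr\|_{\ell^q}.
$$
By (\ref{holder}), (\ref{discr}) and Lemma~\ref{hardy}, the right-hand side is at most $C[\mu]_{p,q}\|f\|_p$.

\subsection{Proof of Theorem \ref{main}: the lower estimate}
\label{sec:lower}

With a view to Sect.~\ref{sec:lorentz}, in the next two lemmas $X$ is either $L^p(\RR_+)$ or a Lorentz space $L^{p,u}(\RR_+)$. We assume that $K=\|\Lt\|_{X\to L^q(d\mu)}$ is finite. A {\em step function} is a finite linear combination of indicators of bounded intervals.

For Banach lattices the following is Krivine's form of Grothendieck's inequality \cite[Th.~1.f.14]{LT}. We reproduce the known proof by truncation (cf.\ \cite[Ch.~1]{DJT}) because quasinorms have to be covered.

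\begin{lem}\label{vector}
For any step functions $f_1,\dots,f_n$,
$$
 \Bigl\|\Bigl(\sum|\Lt f_k|^2\Bigr)^{1/2}\Bigr\|_{L^q(d\mu)}
 \le CK\,\Bigl\|\Bigl(\sum|f_k|^2\Bigr)^{1/2}\Bigr\|_X .
$$
\end{lem}

\pf Write $S=(\sum|f_k|^2)^{1/2}$ and $U=(\sum|\Lt f_k|^2)^{1/2}$. Fix finitely many disjoint bounded intervals $J_l$ of positive length. Let $A$ be the best constant in $\|U\|_{L^q(d\mu)}\le A\|S\|_X$ over all $n$ and all $f_k$ in the span of the $\chi_{J_l}$. It is finite, because $U\le\sum_lS|_{J_l}\,|\Lt\chi_{J_l}|$ and $S|_{J_l}\le\|S\|_X/\|\chi_{J_l}\|_X$.

Let $g=\sum\eps_kf_k$ with independent random signs $\eps_k$. Then $\EE|g|^4\le3S^4$. Given $\Lambda>0$, write $g=g'+g''$, where $g'=g\chi_{\{|g|\le\Lambda S\}}$. We have
$$
 |g'|\le\Lambda S,\qquad \EE|g''|^2\le3\Lambda^{-2}S^2 .
$$
Put $\theta=\min(q,1)$. From $\EE|\Lt g|^2=U^2$, $\EE|\Lt g|^4\le3U^4$ and H\"older's inequality we get $\EE|\Lt g|^\theta\ge U^\theta/3$. Consequently
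$$
 \tfrac13U^\theta\le\EE|\Lt g'|^\theta+\bigl(\EE|\Lt g''|^2\bigr)^{\theta/2}.
$$
Take norms in $L^{q/\theta}(d\mu)$. The $2^n$ realizations of $g''$ lie in the span of the $\chi_{J_l}$, so the definition of $A$ applies to the last term. We obtain
$$
 \tfrac13A^\theta\le(\Lambda K)^\theta+(\sqrt3\,A/\Lambda)^\theta .
$$
The choice $\Lambda=\sqrt3\cdot6^{1/\theta}$ gives $A\le\sqrt3\cdot36^{1/\theta}K$, whatever the intervals $J_l$ are. \eop

For a finitely supported family $c=(c_I)_{I\in\DD}$ of nonnegative numbers define
$$
 G_c=\Bigl(\sum_{I\in\DD}\frac{c_I^2}{|I|}\,\chi_{Q_I}\Bigr)^{1/2},
 \qquad
 \gamma_n(c)=\Bigl(\sum_{I\in\DD_n}c_I^2\Bigr)^{1/2}.
$$
Let $P_n=(2^{-n-1},2^{-n}]$.

\begin{lem}\label{test}
We have $\|G_c\|_{L^q(d\mu)}\le CK\,\bigl\|\sum_n2^{n/2}\gamma_n(c)\chi_{P_n}\bigr\|_X$. In particular, if $X=L^p$, then
\begin{equation}\label{testp}
 \|G_c\|_{L^q(d\mu)}\le CK\,\bigl\|\bigl(2^{n\delta}\gamma_n(c)\bigr)_n\bigr\|_{\ell^p}.
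\end{equation}
\end{lem}

\pf Let $I\in\DD_n$ have centre $y_I$. Choose a real step function $\varphi_I$ with $|\varphi_I(t)-y_It|\le1/2$ on $P_n$, and put $f_I=c_I2^{n/2}e^{i\varphi_I}\chi_{P_n}$. If $x+iy\in Q_I$ and $t\in P_n$, then $xt\le1$ and $|\varphi_I(t)-yt|\le1$. Hence
$$
 \Re\Lt f_I\ge\frac{\cos1}{2e}\,c_I|I|^{-1/2}\quad\mbox{on }Q_I .
$$
The intervals $P_n$ are disjoint, so $(\sum|f_I|^2)^{1/2}=\sum_n2^{n/2}\gamma_n(c)\chi_{P_n}$. Now apply Lemma~\ref{vector}. \eop

The next lemma shows that the functions $G_c$ detect the quantity $\Phi$.

\begin{lem}\label{tent}
Let $h$ be $\infty$ or an integer power of $2$, and let $\nu$ be carried by $\{x\le h\}$. Then
$$
 \Phi_\nu(\infty)\le C\sup\bigl\{\|G_c\|_{L^q(d\nu)}:\ \|c\|_{\ell^2}\le1,\ c_I=0\mbox{ for }|I|>h\bigr\}.
$$
\end{lem}

\pf Denote the supremum by $\Gamma$ and assume that it is finite. Taking $c$ supported on one dyadic interval $I$ with $|I|\le h$, we get $\nu(Q_I)\le\Gamma^q|I|^{q/2}$.

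\smallskip
\underline{Step 1: $\Phi^d_\nu(h)\le C\Gamma$}. For $q\ge2$ this has just been shown. Let $q<2$. Take a finite family $\mathcal F$ of dyadic intervals of length at most $h$ and put
$$
 M=\max_{I\in\mathcal F}\frac{\nu(Q_I)}{|I|}\,\chi_I .
$$
We may assume $M\not\equiv0$. For $k\in\ZZ$ let $\mathcal F_k$ consist of the maximal intervals among those $I\in\mathcal F$ for which $\nu(Q_I)>2^{k/\sigma}|I|$. Their union is $E_k=\{M^\sigma>2^k\}$. The union $\widehat E_k$ of their squares satisfies $\nu(\widehat E_k)\ge2^{k/\sigma}|E_k|$. Define
$$
 c_I^2=|I|\sum_{k:\,I\in\mathcal F_k}2^k,\qquad
 Z=\|c\|_{\ell^2}^2=\sum_k2^k|E_k| .
$$
Then $\|M\|_\sigma^\sigma\le Z<\infty$ and $G_c^2=\sum_k2^k\chi_{\widehat E_k}$. Comparing a geometric series with its largest term, we see that
$$
 G_c^q\ge(1-2^{-q/2})\sum_k2^{kq/2}\chi_{\widehat E_k}.
$$
Since $q/2+1/\sigma=1$, integration gives $(1-2^{-q/2})Z\le\int G_c^q\,d\nu\le\Gamma^qZ^{q/2}$. Hence
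$$
 \|M\|_\sigma\le Z^{1/\sigma}\le(1-2^{-q/2})^{-1}\Gamma^q .
$$
Step 1 follows by letting $\mathcal F$ increase.

\smallskip
\underline{Step 2: $\Phi_\nu(\infty)\le C\Phi^d_\nu(h)$}. Given any interval $I$, choose $n$ with $|I|\le2^n<2|I|$. Consider the dyadic intervals $J$ of length $\min(2^n,h)$ that meet $I$. They lie in the concentric interval $5I$, and $\nu(Q_I)\le\sum_J\nu(Q_J)$.

If $q\ge2$, this gives $\nu(Q_I)\le\Phi^d_\nu(h)^q(5|I|)^{q/2}$, as required. If $q<2$, it gives $\nu(Q_I)\le\int_{5I}M^d_h\nu\,dy$. So $M_\infty\nu$ is at most 5 times the uncentered Hardy-Littlewood maximal function of $M^d_h\nu$. The norm of that maximal operator in $L^\sigma$ is at most $C\sigma'=2C/q$. \eop

We can now prove the left inequality in (\ref{mainineq}). Assume $K=K(\mu;p,q)<\infty$. For $p=2$ it suffices to combine (\ref{testp}) with Lemma~\ref{tent} for $h=\infty$.

Let $p>2$ and $\Psi_j=\Phi_{\mu_j}(\infty)$. When Lemma~\ref{tent} is applied to $\mu_j$ with $h=h_j$, the intervals with $|I|\le h_{j-1}$ can be discarded, since their squares miss the strip. So for each $j$ let $c^{(j)}$ be any family with $\|c^{(j)}\|_{\ell^2}\le1$ supported on finitely many intervals with $h_{j-1}<|I|\le h_j$. For a finitely supported sequence $\beta\ge0$ put
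$$
 c=\sum_j\beta_ja^{-j}c^{(j)} .
$$
For the generations in the $j$-th strip we have $2^{n\delta}\le a^j$. Since the $\ell^2$ norm dominates the $\ell^p$ norm, $\|(2^{n\delta}\gamma_n(c))\|_{\ell^p}\le\|\beta\|_{\ell^p}$. The strips are disjoint, so (\ref{testp}) yields
$$
 \sum_j\bigl(\beta_ja^{-j}\|G_{c^{(j)}}\|_{L^q(d\mu_j)}\bigr)^q
 \le\|G_c\|^q_{L^q(d\mu)}\le(CK\|\beta\|_{\ell^p})^q .
$$
Take the supremum over the $c^{(j)}$ and then over $\beta$. By Lemma~\ref{tent} and (\ref{holder}),
\begin{equation}\label{Psi}
 \|(a^{-j}\Psi_j)_j\|_{\ell^r}\le CK .
\end{equation}

Finally, $M_{h_j}\mu\le\sum_{i\le j}M_\infty\mu_i$ and $\sigma\ge1$. Therefore
$$
 \bigl(a^{-j}\Phi_\mu(h_j)\bigr)^q\le\sum_{i\le j}2^{-q(j-i)}\,(a^{-i}\Psi_i)^q .
$$
Young's inequality in $\ell^{r/q}$, together with (\ref{Psi}) and (\ref{discr}), gives $[\mu]_{p,q}\le CK$. Theorem~\ref{main} is proved. \eop

\subsection{Case $p>2$: a criterion in terms of boxes. Lorentz spaces}
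\label{sec:lorentz}

If the constants are allowed to depend on $p$, then the maximal function can be removed from the criterion. Put
$$
 b_I=\frac{\mu(T_I)^{1/q}}{|I|^{1/p'}},\qquad
 B_n=\|(b_I)_{I\in\DD_n}\|_{\ell^s}.
$$
Recall that $L^{p,p}=L^p$ and that, with $f^*$ the decreasing rearrangement of $|f|$,
\begin{equation}\label{lor}
 \|f\|_{L^{p,u}}\asymp\bigl\|\bigl(2^{-k/p}f^*(2^{-k})\bigr)_{k\in\ZZ}\bigr\|_{\ell^u}.
\end{equation}

\begin{thm}\label{boxes}
Let $2<p<\infty$ and $0<u\le\infty$, or let $p=u=\infty$. For $0<q<\infty$ and every measure $\mu$,
$$
 \|\Lt\|_{L^{p,u}(\RR_+)\to L^q(d\mu)}\asymp\|(B_n)_{n\in\ZZ}\|_{\ell^v},
 \qquad\frac1v=\Bigl(\frac1q-\frac1u\Bigr)_+ .
$$
In particular, $K(\mu;p,q)\asymp\|(B_n)\|_{\ell^r}$.
\end{thm}

\pf \underline{Upper estimate}. Let $\nu_n$ be the restriction of $\mu$ to $2^{n-1}<x\le2^n$. Then $M^d_{2^n}\nu_n=\sum_{I\in\DD_n}2^{-n\kappa}\mu(T_I)\chi_I$. Since $\kappa/q-1/s=1/2$ and $1/p'-1/2=\delta$, we find $\Phi^d_{\nu_n}(2^n)=2^{n\delta}B_n$. By Lemma~\ref{strip},
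$$
 \|\Lt f\|_{L^q(d\nu_n)}\le CB_n\xi_n,\qquad \xi_n=2^{n\delta}\|e^{-2^{n-2}t}f\|_2 .
$$
The exponential is decreasing, so replacing $f$ by $f^*$ does not decrease $\xi_n$. Splitting $\RR_+$ into the intervals $P_k$, we get
$$
 \xi_n\le\sum_k2^{(n-k)\delta}\exp(-2^{n-k-3})\cdot2^{-k/p}f^*(2^{-k-1}).
$$
This convolution kernel decays geometrically in both directions, so $\|\xi\|_{\ell^u}\le C\|f\|_{L^{p,u}}$ by (\ref{lor}). Now use (\ref{holder}).

\smallskip
\underline{Lower estimate}. Given $c$, put $\beta_n=2^{n\delta}\gamma_n(c)$. The function on the right in Lemma~\ref{test} is $S=\sum2^{n/p}\beta_n\chi_{P_n}$. We claim that $\|S\|_{L^{p,u}}\le C\|\beta\|_{\ell^u}$. This is obvious for $p=u=\infty$. For $p<\infty$, note that $S$ is dominated by the nonincreasing function $\sum2^{n/p}\beta_n\chi_{(0,2^{-n}]}$. Hence
$$
 2^{-k/p}S^*(2^{-k})\le\sum_{n\le k}2^{(n-k)/p}\beta_n,
$$
and the claim follows from (\ref{lor}). Since $G_c\ge c_I|I|^{-1/2}$ on $T_I$, Lemma~\ref{test} gives
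$$
 \Bigl(\sum_n\sum_{I\in\DD_n}(2^{n\delta}c_I\,b_I)^q\Bigr)^{1/q}
 \le CK\,\bigl\|\bigl(2^{n\delta}\gamma_n(c)\bigr)_n\bigr\|_{\ell^u}.
$$
Apply (\ref{holder}) first within each generation, and then to the sum over $n$. The result is $\|(B_n)\|_{\ell^v}\le CK$. \eop

\noindent{\bf Remark}. For $u=p\le q$ we recover the theorem of Rydhe, and for $u=p=\infty$, $q\ge2$ that of \cite{JPPRS}. In the range $2\le q<p<\infty$ that lies between them, the criterion for $L^p$ reads
$$
 \sum_{n\in\ZZ}\Bigl(\sup_{I\in\DD_n}\frac{\mu(T_I)}{|I|^{q/p'}}\Bigr)^{p/(p-q)}<\infty .
$$
Unlike Theorem~\ref{main}, Theorem~\ref{boxes} breaks down at $p=2$. For $p=q=2$ and $d\mu=x^{-1}dx\,dy$ the numbers $B_n$ are bounded, although every square has infinite mass.

\section{Case $1<p<2$, $q<p'$}
\label{sec:small}

\subsection{Why there is no criterion of Carleson type}

Call a pair $(p,q)$ {\em geometric} if $K(\mu;p,q)<\infty$ implies $K(\phi_*\mu;p,q)<\infty$ for every measure $\mu$ and every bi-Lipschitz map $\phi$ of $\Cp$ onto itself. The metric is Euclidean, and $\phi_*\mu$ is the image measure.

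\begin{thm}\label{dich}
Let $1\le p\le\infty$ and $0<q<\infty$.
\\[0.5ex]
(a) If $p=1$, or $p\ge2$, or $q\ge p'$, then the pair $(p,q)$ is geometric.
\\[0.5ex]
(b) In all other cases it is not. More precisely, let $1<p<2$, $q<p'$ and $0<\eps<1$. There are measures $\mu$ and $\mu'$, each equal to arclength on a union of disjoint segments of the line $\Re z=1$, such that
$$
 K(\mu;p,q)<\infty,\qquad K(\mu';p,q)=\infty,
$$
and $\mu'=\phi_*\mu$, where $\phi(z)=z-i\psi(\Im z)$ for some $\eps$-Lipschitz function $\psi:\RR\to\RR$.
\end{thm}

\pf (a) For $p=1$ we have $K(\mu;1,q)=\mu(\Cp)^{1/q}$, as one sees by testing on $n\chi_{(0,1/n)}$ and letting $n\to\infty$.

Now let $\phi$ be $L$-bi-Lipschitz. It extends to the closed half-plane, and $\phi(iy)=i\phi_0(y)$ for a bi-Lipschitz bijection $\phi_0$ of $\RR$. If $\phi_0(y)\in I$, then $\phi^{-1}(Q_I)\subset Q_{I'}$, where $I'$ has centre $y$ and length $3L|I|$. So $\phi$ preserves condition (\ref{box}). For $1<p\le2$, $q\ge p'$ that condition is equivalent to $K(\mu;p,q)<\infty$ by \cite[Th.~3.2]{JPP}. The same inclusion gives
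$$
 M_h(\phi_*\mu)(\phi_0(y))\le(3L)^\kappa M_{3Lh}\mu(y).
$$
Hence $\Phi_{\phi_*\mu}(h)\le C(L)\,\Phi_\mu(3Lh)$, and Theorem~\ref{main} settles the case $p\ge2$.

\smallskip
(b) We use the fact that an arithmetic progression with a large step is a small perturbation of a $\Lambda(p')$ set in the sense of \cite{Rudin}. Progressions are a familiar obstruction to Fourier restriction estimates; see for instance \cite{HL}.

\smallskip
\underline{Construction}. Put $\alpha=(1/q-1/2)_+$ and $\beta=1/q-1/p'$. The hypotheses imply $\beta>\alpha$. Fix an integer $d\ge p'/2$ and let $D=d+1$. For $k=1,2,\dots$ we define the following objects, suppressing the index $k$ where convenient. Let
$$
 N=2^k,\qquad \ell=N^{-q(\alpha+\beta)/2}<1 .
$$
Let $L$ be a multiple of $D^{N+1}$ with $L\ge\max(4\pi,\,2D^N/\eps)$, and put $\lam_j=Lj+D^j$ for $1\le j\le N$. Set
$$
 A_k=y_k+\bigcup_{j=1}^N[\lam_j,\lam_j+\ell],\qquad
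 A'_k=y_k+\bigcup_{j=1}^N[Lj,Lj+\ell].
$$
Define $\psi=D^j$ on the $j$-th segment of $A_k$. Different segments of $A_k$ are at least $L/2$ apart, so $\psi$ is $\eps$-Lipschitz on $A_k$. Choose the shifts $y_k$ increasing so fast that the $A_k$ are disjoint and $\psi$ is $\eps$-Lipschitz on their union. Extend $\psi$ to $\RR$ with the same constant.

Let $\mu$ and $\mu'$ be arclength on $1+i\bigcup A_k$ and on $1+i\bigcup A'_k$. The map $\phi$ is bi-Lipschitz and translates each segment of the first set onto the corresponding segment of the second. Thus $\mu'=\phi_*\mu$.

\smallskip
\underline{$K(\mu;p,q)$ is finite}. Consider a sum of $d$ of the numbers $\lam_j$, repetitions allowed. Its residue modulo $L$, written in base $D$, shows how many times each $\lam_j$ occurs. So an integer has at most $d!$ ordered representations of this form. Parseval's identity for the $d$-th power gives
$$
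 \frac1{2\pi}\int_0^{2\pi}\Bigl|\sum_jc_je^{i\lam_jt}\Bigr|^{2d}dt\le d!\,\Bigl(\sum_j|c_j|^2\Bigr)^d .
$$
Since $p'\le2d$, by duality
$$
 \Bigl(\sum_j\Bigl|\int_0^{2\pi}g(t)e^{-i\lam_jt}\,dt\Bigr|^2\Bigr)^{1/2}\le C\|g\|_{L^p(0,2\pi)},
$$
with $C$ independent of $k$. Apply this to $f(t)e^{-(1+iy)t}$ on each period $[2\pi n,2\pi(n+1)]$ and sum the resulting geometric series. We get
$$
 \Bigl(\sum_j|\Lt f(1+iy+i\lam_j)|^2\Bigr)^{1/2}\le C\|f\|_p\qquad\mbox{for all }y\in\RR .
$$
Passing from $\ell^2$ to $\ell^q$ costs a factor $N^\alpha$. Hence
$$
 \int_{A_k}|\Lt f(1+iy)|^q\,dy\le C\ell N^{q\alpha}\|f\|_p^q=C\,2^{-kq(\beta-\alpha)/2}\|f\|_p^q,
$$
which is summable in $k$.

\smallskip
\underline{$K(\mu';p,q)$ is infinite}. Fix $k$ and let
$$
 E=\{t\in(0,1/2)\mid {\rm dist}(Lt,2\pi\ZZ)\le1/(2N)\},\qquad f=e^{iy_kt}\chi_E .
$$
Since $L\ge4\pi$, we have $|E|\ge1/(8\pi N)$. If $y\in A'_k$ and $t\in E$, then $(y-y_k)t$ is within distance 1 of $2\pi\ZZ$. So $\Re\Lt f(1+iy)\ge e^{-1/2}|E|\cos1$ on $A'_k$, and
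$$
 K(\mu';p,q)\ge c_0(N\ell)^{1/q}|E|^{1/p'}\ge c_0\,2^{k(\beta-\alpha)/2}.
$$
Now let $k\to\infty$. \eop

\noindent{\bf Remark}. Both measures in (b) are well-projected. The measure $\mu$ satisfies (\ref{box}), which is a necessary condition, and therefore so does $\mu'$. Thus (\ref{box}) is insufficient whenever $1<p<2$ and $q<p'$. This answers the question of \cite{R} mentioned in the Introduction.

\subsection{A maximal theorem and reduction to the boundary line}

The example just given shows that arithmetic properties of $\mu$ matter in this range, as they do in Fourier restriction theory. For $q>p$ the connection is exact. The {\em balayage} of $\mu$ is the function
$$
 w_\mu(v)=\frac1\pi\int_{\Cp}\frac{x}{x^2+(y-v)^2}\,d\mu(x+iy),\qquad v\in\RR .
$$
Let $R(\mu;p,q)\in[0,\infty]$ be the best constant in the inequality
$$
 \Bigl(\int_\RR|\hat f(v)|^q\,w_\mu(v)\,dv\Bigr)^{1/q}\le R\,\|f\|_{L^p(\RR)} .
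$$

\begin{thm}\label{bal}
If $1<p<q<p'$, then for every measure $\mu$
$$
 K(\mu;p,q)\le R(\mu;p,q)\le C(p,q)\,K(\mu;p,q).
$$
\end{thm}

The substance is in the second inequality. The value $\Lt f(z)$ is an average of $\hat f$, so cancellation may make it small, whereas $R$ involves averages of $|\hat f|^q$. We shall in fact control all such averages at once. For $z=x+iy\in\Cp$ put
$$
 \mathcal M_\eta f(z)=\sup_{h\ge x}\Bigl(\frac1h\int_{y-h}^{y+h}|\hat f(v)|^\eta\,dv\Bigr)^{1/\eta}.
$$

\begin{thm}\label{max}
Let $1<p<2$, $p<q<\infty$ and $1\le\eta<p'$. For every measure $\mu$ and every $f\in L^p(\RR)$,
$$
 \|\mathcal M_\eta f\|_{L^q(d\mu)}\le C(p,q,\eta)\,K(\mu;p,q)\,\|f\|_p .
$$
\end{thm}

Maximal restriction estimates were introduced by M\"uller, Ricci and Wright \cite{MRW}. Kova\v c \cite{K} derived such estimates from ordinary restriction estimates by the Christ-Kiselev method, with the absolute value outside the average. Step 1 below adapts the variational form of that method \cite{CK}, \cite[App.~B]{OSTTW}. Step 2 brings the absolute value inside.

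\medskip
\pf Assume $K=K(\mu;p,q)<\infty$, and fix $\rho$ with $p<\rho\le\min(2,q,\eta')$. If $f_n\to f$ in $L^p$, then $\hat f_n\to\hat f$ in $L^{p'}$, and so $\mathcal M_\eta f\le\liminf\mathcal M_\eta f_n$. By Fatou's lemma we may therefore assume that $f$ is bounded, vanishes outside a compact interval $J_0$ and nowhere in $J_0$, and that $\|f\|_p=1$.

For a bounded interval $J$ with left endpoint $t_J$ let
$$
 g_J(z)=\int_Jf(t)\,e^{-z(t-t_J)}\,dt .
$$
This is the Laplace transform of a translate of $f\chi_J$. Hence
\begin{equation}\label{gJ}
 \|g_J\|_{L^q(d\mu)}\le K\|f\chi_J\|_p .
\end{equation}

\underline{Step 1}. The map $t\mapsto\int_{-\infty}^t|f|^p$ is a homeomorphism of $J_0$ onto $[0,1]$. For $k\ge0$ let $\mathcal J_k$ consist of the preimages of the $2^k$ dyadic subintervals of $[0,1]$ of length $2^{-k}$. Put
$$
 V(z)=2\sum_{k\ge0}\Bigl(\sum_{J\in\mathcal J_k}|g_J(z)|^\rho\Bigr)^{1/\rho}.
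$$
Since $p<\rho\le q$, Minkowski's inequality and (\ref{gJ}) give
\begin{equation}\label{V}
 \|V\|_{L^q(d\mu)}\le2K\sum_{k\ge0}2^{k/\rho-k/p}\le CK .
\end{equation}

For any bounded interval $J$, the set $J\cap J_0$ is, up to endpoints, a disjoint union of intervals $J'\in\bigcup_k\mathcal J_k$, with at most two from each $\mathcal J_k$. We have
$$
 g_J(z)=\sum_{J'}e^{-z(t_{J'}-t_J)}g_{J'}(z),
$$
and the exponential factors have modulus at most 1. Disjoint intervals $J$ use different intervals $J'$. Therefore, for every $z\in\Cp$ and every family of disjoint bounded intervals $J_n$,
\begin{equation}\label{var}
 \Bigl(\sum_n|g_{J_n}(z)|^\rho\Bigr)^{1/\rho}\le V(z).
\end{equation}

\underline{Step 2}. Fix $z=x+iy$ and $h\ge x$. Put $\tau=1/h$ and consider the function of $u\in\RR$
$$
 H(u)=g_{[u,u+\tau)}(z)=\int_0^\tau f(u+t)e^{-zt}\,dt .
$$
By (\ref{var}),
$$
 \|H\|_\rho^\rho=\int_0^\tau\sum_{n\in\ZZ}|H(u+n\tau)|^\rho\,du\le\tau V(z)^\rho .
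$$
On the other hand, $\hat H(v)=\hat f(v)\int_0^\tau e^{-(z-iv)t}\,dt$. For $|v-y|\le h$ the real part of the last integral is at least $\tau e^{-1}\cos1$. The Hausdorff-Young inequality for $H\in L^\rho(\RR)$ now gives
$$
 \tau\Bigl(\int_{y-h}^{y+h}|\hat f(v)|^{\rho'}dv\Bigr)^{1/\rho'}\le C\tau^{1/\rho}V(z).
$$
This says that $\mathcal M_{\rho'}f\le CV$. Since $\eta\le\rho'$, we also have $\mathcal M_\eta f\le CV$, and (\ref{V}) finishes the proof. \eop

\noindent{\it Proof of Theorem~\ref{bal}}. Let $\mathcal P$ denote the Poisson integral in $\Cp$. By Tonelli's theorem,
$$
 \int_\RR|\hat f|^qw_\mu\,dv=\int_{\Cp}\mathcal P(|\hat f|^q)\,d\mu .
$$
If $f\in L^p(\RR_+)$, then $\Lt f=\mathcal P\hat f$, and Jensen's inequality gives $K\le R$. For any $f\in L^p(\RR)$,
$$
 \mathcal P(|\hat f|^q)(z)\le\sum_{k\ge0}\frac{C}{4^kx}\int_{y-2^kx}^{y+2^kx}|\hat f(v)|^q\,dv\le C\,\mathcal M_qf(z)^q .
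$$
So $R\le CK$ by Theorem~\ref{max} with $\eta=q$. \eop

\noindent{\bf Remark}. Theorem~\ref{bal} is false at $q=p'$. Arclength on the positive real axis has the Hausdorff-Young property for $p\le2$, while its balayage is identically infinite. At the other end, the hypothesis $q>p$ is needed to sum the series in (\ref{V}), and we do not know whether it can be dropped.

\section{Applications: the Hausdorff-Young property for $p>2$}
\label{sec:app}

Let $2<p\le\infty$ and $q=p'$. The exponents of Sect.~\ref{sec:def} become
$$
 \frac1s=\delta,\qquad\frac1r=2\delta,\qquad \sigma=\frac{2(p-1)}{p-2}\quad(\sigma=2\mbox{ if }p=\infty).
$$
Put
$$
 W_n(\mu)=\sum_{I\in\DD_n}\Bigl(\frac{\mu(T_I)}{|I|}\Bigr)^\sigma .
$$

\begin{thm}\label{HY}
(a) For $2<p\le\infty$, a measure $\mu$ has the Hausdorff-Young property of order $p$ if and only if $\sum_{n\in\ZZ}W_n(\mu)^{1/2}<\infty$.
\\[0.5ex]
(b) For $2<p<\infty$, the operator $\Lt$ is bounded from $L^{p,p'}(\RR_+)$ to $L^{p'}(d\mu)$ if and only if $\sup_nW_n(\mu)<\infty$.
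\end{thm}

\pf We have $W_n=B_n^s$ and $r=s/2$. Apply Theorem~\ref{boxes} with $u=p$ and with $u=p'$. \eop

\noindent{\bf Example 1}. Consider arclength on the vertical comb with teeth $[1+in,\,1+\ell_n+in]$, $n\in\ZZ$, where $0\le\ell_n\le1$. Only the boxes of generation 1 carry mass. The Hausdorff-Young property of order $p>2$ holds if and only if $\sum\ell_n^\sigma<\infty$. So different orders $p>2$ give different classes of measures, in contrast with Sadov's theorem for $1<p\le2$.

\medskip
\noindent{\bf Example 2}. Consider the horizontal comb with teeth $[n^\alpha,\,n^\alpha+in^\beta]$, $n\ge1$, where $\alpha\ge1$ and $\beta\le\alpha$. It meets a bounded number of boxes in each generation. For large $k$ the mass of generation $k$ is comparable to $2^{k(\beta+1)/\alpha}$. Hence the Hausdorff-Young property of order $p>2$ holds if and only if $\beta<\alpha-1$. For $1<p\le2$ the condition found in \cite[Sect.~4.2]{MS} is $\beta\le\alpha-1$.

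\medskip
Merzon and Sadov \cite[Sect.~2.3]{MS} showed that for $2<p<\infty$ the Laplace transform along a nonvertical ray does not map $L^p$ to $L^{p'}$, but does map $L^{p,p'}$ to $L^{p'}$. Our last theorem decides both questions for all connected curves.

\begin{thm}\label{curves}
Let $\gamma$ be a connected curve in $\Cp$ that has finite length in every compact subset of $\Cp$, and let $\mu$ be its arclength measure.
\\[0.5ex]
(a) For $2<p\le\infty$, the operator $\Lt:L^p(\RR_+)\to L^{p'}(d\mu)$ is bounded if and only if $\gamma$ lies in a compact subset of $\Cp$.
\\[0.5ex]
(b) For $2<p<\infty$, the operator $\Lt:L^{p,p'}(\RR_+)\to L^{p'}(d\mu)$ is bounded if and only if
\begin{equation}\label{length}
 \sup_{h>0}\,h^{-1}\mu\{z\mid\Re z\le h\}<\infty .
\end{equation}
\end{thm}

\pf If $\gamma$ lies in a compact set, then only finitely many boxes carry mass. Both operators are then bounded and (\ref{length}) holds. For any $\gamma$, condition (\ref{length}) implies $\sup W_n<\infty$, because $\sigma\ge1$. It remains to prove the ``only if'' statements for a curve that lies in no compact subset of $\Cp$.

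Let $z=x+iy\in\gamma$. The curve must leave the disc with centre $z$ and radius $x/4$, so this disc has mass at least $x/4$. It meets a bounded number of boxes, and their generations differ by at most one from that of the box containing $z$. Hence one of them is {\em heavy}, meaning that $\mu(T_I)\ge c_0|I|$ with an absolute constant $c_0$.

Since $z$ can be taken outside any compact set, there are infinitely many heavy boxes. So the series in Theorem~\ref{HY}(a) diverges, which proves (a).

Suppose now that $\sup W_n<\infty$. Then the ratios $\mu(T_I)/|I|$ are bounded, and so is the number of heavy boxes in a generation. Every box that meets $\gamma$ has a heavy box nearby, as above, and each heavy box serves a bounded number of boxes in this way. So $\gamma$ meets a bounded number of boxes in each generation. Therefore $\mu\{2^{n-1}<\Re z\le2^n\}=O(2^n)$ uniformly in $n$, and summation gives (\ref{length}). \eop

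\end{document}
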